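\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\V}{\mathcal V}
\newcommand{\X}{\mathcal X}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\Y}{\mathcal Y}
\newcommand{\HH}{\mathcal H^{d-1}}
\newcommand{\p}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A nonlocal particle system for free-surface Navier--Stokes flow with volume constraints}
\author{Claude}
\date{Autonomous unpublished manuscript}
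\maketitle

\begin{abstract}
We prove that a smoothed particle hydrodynamics system converges to the incompressible Navier--Stokes equations with a free surface, surface tension and no-slip walls. The system is a finite set of Newton equations with summation density, pair viscosity, pair cohesion and one stabilizing pair potential. The wall is a volume constraint made of frozen particles, and nothing is imposed at the free surface. Let $\delta$ be the nonlocal horizon. Under algebraic relations between the parameters, the errors in the trajectories, the velocity, the liquid region and its surface area are $O(\sqrt\delta)$ for as long as the flow is smooth. The result holds in every dimension $d\ge2$ and for disordered initial particles.
\end{abstract}

\noindent\textbf{Key words.} Nonlocal operators $\cdot$ Smoothed particle hydrodynamics $\cdot$ Free surface $\cdot$ Surface tension $\cdot$ Volume constraint $\cdot$ Local limit

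\noindent\textbf{AMS subject classifications.} 76M28, 35R35, 76D45, 65M12

\section{Introduction}

Nonlocal fluid models are studied in large part because they underlie particle methods such as smoothed particle hydrodynamics (SPH) \cite{Mon05}. Convergence and boundary conditions are among the main unresolved questions about this method \cite{Vac}. With this motivation, Du and Tian \cite{DT} analyzed a periodic nonlocal Stokes system. Du and Shi \cite{DS} then imposed the no-slip condition by a volume constraint and obtained an $O(\sqrt\delta)$ error estimate, where $\delta$ is the horizon. These models are linear and steady, and they are posed on a fixed continuum. In an SPH computation the particles move, and in many of its main applications the liquid has a free surface \cite{Mon94}.

This paper treats that situation. A liquid occupies a moving region $\Omega_t$, bounded by a fixed solid $\V$ and a free surface $\Gamma_t$, and
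\begin{equation}\label{eq:NS}
\left\{\begin{aligned}
\p_tu+u\cdot\nabla u&=\dv S+f,\quad \dv u=0&&\text{in }\Omega_t,\\
Sn&=-\sigma\kappa n&&\text{on }\Gamma_t,\\
u&=0&&\text{on }\p\V.
\end{aligned}\right.
\end{equation}
Here $S=2\nu Du-pI$, $Du$ is the symmetric gradient, $n$ is the outer normal, $\kappa=\dv n$, and $\Gamma_t$ moves with $u$.

We approximate \eqref{eq:NS} by particles with masses $m_i$, positions $x_i$ and velocities $v_i$. Wall particles fill $\V$ and obey the volume constraint $v_i=0$. Fluid particles obey $\dot x_i=v_i$ and
\begin{equation}\label{eq:SPH}
\begin{aligned}
\dot v_i={}&-\sum_jm_j\Big(\frac{p_i}{\rho_i^2}+\frac{p_j}{\rho_j^2}\Big)\nabla W_\ep(x_{ij})
-\frac{\nu}{\delta^4}\sum_jm_jR_\delta(x_{ij})(v_{ij}\cdot x_{ij})x_{ij}\\
&+\frac{2\sigma}{\delta}\sum_jm_j\nabla K_\delta(x_{ij})
-c^2\sum_jm_j\nabla J_\ep(x_{ij})+f(t,x_i).
\end{aligned}
\end{equation}
The sums run over all particles, $x_{ij}=x_i-x_j$, $v_{ij}=v_i-v_j$, and
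\[
\rho_i=\sum_jm_jW_\ep(x_{ij}),\qquad p_i=c^2(\rho_i-1)_+ .
\]
The kernels have compact support and are specified in Section 2. The first two terms are the usual SPH pressure and viscosity \cite{Mon05}, with sound speed $c$ and smoothing length $\ep$. The third is a cohesion of the type used for surface tension in \cite{NP,TP}. The fourth comes from a positive definite potential of zero mean. We add it for stability, much as a relaxation term is added in \cite{DS}. The scheme computes no normal and no curvature, and it does not identify surface particles.

Our main result, Theorem \ref{thm:main}, shows that the solution of \eqref{eq:SPH} stays within $O(\sqrt\delta)$ of any smooth solution of \eqref{eq:NS} satisfying Assumption \ref{as:flow}. The flow need not be small, and the surface need not be a graph.

The closest convergence theorems concern fluids without a free surface. For compressible flow without boundaries, see \cite{Oel,DGP,FW,CO} and the recent algebraic rates for nonlinear pressure in \cite{GSW}. For the incompressible Euler equations in a fixed domain, see \cite{GM}. The consistency of SPH viscosity at a free surface was examined by expansions and experiments in \cite{Col}. We know of no earlier convergence theorem for a particle method for \eqref{eq:NS}.

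The proof uses a modulated energy, as in \cite{Oel,Bre,Ser}. Its surface part is a nonlocal version of the interface energy that Fischer and Hensel \cite{FH} used for two viscous fluids, which has a precursor in \cite{JS}. We build it from the nonlocal calibrations of Cabr\'e \cite{Cab} and Pagliari \cite{Pag}, transported by the flow. The main difficulty is the viscous force. Its truncation error near the surface is of order $1/\delta$, and the particle cloud may have holes, cracks and spray, so that no Korn or trace inequality is available on it. Theorem \ref{thm:stress} bounds this error, for arbitrary clouds of this kind, by the excess of cohesion energy.

Section 2 lists the assumptions and collects estimates on the cohesion energy. Section 3 proves well-posedness and controls the pressure terms. The nonlocal stress is studied in Section 4, and the local limit in Section 5. Section 6 discusses the scope of the result.

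\section{The particle system with related assumptions and estimates}

\subsection{Notation and assumptions}

We work on $\T=\R^d/\mathbb Z^d$ with $d\ge2$. After rescaling, this includes drops, closed containers and horizontally periodic layers. Trajectories and differences of nearby points are lifted to $\R^d$. For a kernel $k$ we write $k_\delta(x)=\delta^{-d}k(x/\delta)$.

\begin{assumption}\label{as:flow}
The constants $\nu$ and $\sigma$ are positive.
\begin{itemize}
\item[(a)] (geometry) $\V$ is the closure of a smooth open set, possibly empty, and $\Omega_0$ is a smooth open set disjoint from $\V$. Each component of $\p\V$ is either contained in $\p\Omega_0$ (wet) or disjoint from $\overline{\Omega_0}$ (dry).
\item[(b)] (flow) $u,p,f\in C^\infty([0,T]\times\T)$, $\dv u=0$ in $\T$, and $u=0$ on $\p\V$. Let $X_t$ be the flow of $u$, let $\Omega_t=X_t(\Omega_0)$, and let $\Lambda_t$ be the interior of $\Omega_t\cup\V$. The momentum equation holds in $\Omega_t$, and $Sn=-\sigma\kappa n$ on $\p\Lambda_t$.
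\end{itemize}
\end{assumption}

\begin{remark}
The set $\p\Lambda_t$ consists of $\Gamma_t$ and the dry wall. A smooth solution of \eqref{eq:NS} can be extended as in (b) whenever each component of the void $\T\setminus\overline{\Lambda_t}$ keeps its volume. This is automatic if the void is connected. Indeed, extend $u$ smoothly, by zero near the dry wall. On each component of the void and of the solid, the divergence has zero mean and vanishes to infinite order at the boundary. Remove it with Bogovskii's operator \cite[Section III.3]{Gal}, after a Piola transformation to the initial domain. Then $\nabla u=0$ on the dry wall, and we extend $p$ so that $p=\sigma\kappa$ there. For the existence theory of \eqref{eq:NS}, see \cite{Bea,CS}.
\end{remark}

\begin{assumption}\label{as:ker}
The kernels are radial and supported in the closed unit ball.
\begin{itemize}
\item[(a)] (density and viscosity) $W,R\in C^\infty(\R^d)$ are positive in the open unit ball, $\int W=1$, and $\int R(z)z_1^2z_2^2\dd z=2$.
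\item[(b)] (cohesion) $\nabla K(z)=-\alpha R(z)z$, where $\alpha>0$ is fixed by $\int K(z)(z_1)_+\dd z=1$.
\item[(c)] (stabilization) For some integer $\gamma>2+d/2$, the Fourier transform $\hat J(k)$ is bounded above and below by positive multiples of $|k|^2(1+|k|^2)^{-\gamma}$, and $|k||\nabla\hat J(k)|\le C\hat J(k)$.
\end{itemize}
\end{assumption}

Condition (c) implies $J\in C^2$ and $\int J=0$. An example is $J=-\Delta\big((W_{1/2}*W_{1/2})\,G\big)$ with $\hat G=(1+|k|^2)^{-\gamma}$. To see this, note that $\hat J/|k|^2$ is the convolution of $\hat G$ with a nonnegative Schwartz function, and apply Peetre's inequality. The relation in (b) is the one between $\bar R$ and $R$ in \cite{DS}. By radial symmetry,
\begin{equation}\label{eq:mom}
k_0:=\int K=\alpha\int Rz_1^2\dd z,\qquad \int R(z)(Mz\cdot z)\,z\otimes z\dd z=4M
\end{equation}
for every symmetric traceless matrix $M$.

\begin{assumption}\label{as:par}
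The sets $\Omega_0$ and $\V$ are partitioned into finitely many cells of positive measure and diameter at most $h$. Each cell carries one particle, placed at any point $x_i^0$ of the cell, and $m_i$ is the volume of the cell. Fluid particles start with $v_i=u(0,x_i^0)$. The parameters satisfy
\begin{equation}\label{eq:scale}
c\ge\delta^{-d-1},\qquad \ep\le\delta c^{-2},\qquad h\le\ep^3 .
\end{equation}
\end{assumption}

These assumptions are in force throughout, and $\delta$ is sufficiently small. Constants $C$ may depend on the kernels and on the data of Assumption \ref{as:flow}. They do not depend on $t,\delta,\ep,c,h$ or on the particles.

\subsection{The particle system with volume constraint}

Let $\mu=\mu_f+\mu_w$ be the measure with mass $m_i$ at $x_i$, split into its fluid and wall parts. For a family of vectors $w=(w_i)$, integrals against $\mu$ denote the corresponding sums over indices, even if some positions coincide. Put $\rho=W_\ep*\mu$ and $e(r)=\int_0^r(\tau-1)_+\tau^{-2}\dd\tau$. The bulk energy is $U=c^2(U_1+U_2)$, where
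\[
U_1=\int e(\rho)\dd\mu,\qquad U_2=\frac12\iint J_\ep(x-y)\dd\mu\dd\mu\ge0 .
\]
The cohesion energy is $\sigma P(\mu)$ and the viscous form is $\nu\D$, where
\[
P(\mu)=\frac1\delta\int(k_0-K_\delta*\mu)\dd\mu,\qquad
\D(v,w)=\frac1{2\delta^4}\sum_{i,j}m_im_jR_\delta(x_{ij})(v_{ij}\cdot x_{ij})(w_{ij}\cdot x_{ij}).
\]
We write $\|w\|^2=\int|w|^2\dd\mu$ and $\|w\|_*^2=\|w\|^2+\D(w,w)$. Equation \eqref{eq:SPH} says that
\begin{equation}\label{eq:weak}
\sum_im_i\dot v_i\cdot w_i=-\sum_i\p_{x_i}(U+\sigma P)\cdot w_i-\nu\D(v,w)+\int f\cdot w\dd\mu
\end{equation}
for every $w$ that vanishes on the wall particles.

\subsection{Related estimates}

Choose a smooth $\phi_0$ with $\Lambda_0=\{\phi_0<0\}$ and $\nabla\phi_0\ne0$ on $\{|\phi_0|\le3\}$. Set $\phi(t,\cdot)=\phi_0\circ X_t^{-1}$, so that $D_t\phi=0$, where $D_t=\p_t+u\cdot\nabla$. Fix a smooth even function $\vartheta:\R\to[0,1]$, supported in $[-1,1]$, such that $1-\vartheta(r)$ is comparable to $\min(r^2,1)$. Suppressing $t$, define
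\[
n=\frac{\nabla\phi}{|\nabla\phi|},\qquad \xi=\vartheta(\phi)n,\qquad
\zeta(x,y)=\vartheta\Big(\frac{\phi(x)+\phi(y)}2\Big)\sgn\big(\phi(y)-\phi(x)\big),
\]
with $\xi=0$ where $|\phi|\ge1$. The associated nonlocal curvature is
\[
H_\delta(x)=\frac1\delta\int K_\delta(x-y)\zeta(x,y)\dd y .
\]
The following lemma is proved in Appendix A.

\begin{lemma}\label{lem:H}
$H_\delta(t,x)$ extends to a smooth function of $(\delta,t,x)$ up to $\delta=0$, and $H_0=\kappa$ on $\p\Lambda_t$.
\end{lemma}

For a measurable set $A$ we have $P(A):=P(1_A\dd x)=\delta^{-1}\int_A\int_{A^c}K_\delta(x-y)\dd y\dd x$. Since $\zeta$ is antisymmetric, the \emph{excess}
\begin{equation}\label{eq:X}
\X(A):=P(A)-\int_AH_\delta=\frac1\delta\int_A\int_{A^c}K_\delta(x-y)\big(1-\zeta(x,y)\big)\dd y\dd x
\end{equation}
is nonnegative. Moreover,
\begin{equation}\label{eq:XL}
P(\Lambda_t)=\HH(\p\Lambda_t)+O(\delta),\qquad \X(\Lambda_t)\le C\delta^2 .
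\end{equation}
The first relation holds because $\int_{\Lambda_t^c}K_\delta(x-y)\dd y=\int_{z_1>\tau}K+O(\delta)$ when $x\in\Lambda_t$ is at distance $\tau\delta\le\delta$ from the boundary. The second holds because $1-\zeta\le C\delta^2$ on the pairs involved.

We also use the kernel
\[
K^u(x,y)=\nabla K_\delta(x-y)\cdot(u(x)-u(y)).
\]
It satisfies $|K^u|+\delta|\nabla K^u|\le C\delta^{-d}$, and $\int K^u(x,y)\dd y=0$ because $\dv u=0$.

\begin{lemma}\label{lem:X}
Let $A$ be measurable, fix $r>0$, and put $\Pi_r=\{(x,y)\in A\times A^c:|x-y|<r\delta\}$. Then
\begin{itemize}
\item[i)] $\delta^{-d}|\Pi_r|\le C_r\,\delta\,(1+\X(A))$;
\item[ii)] $\delta^{-d}\iint_{\Pi_r}(1-\zeta)\le C_r\,\delta\,(\X(A)+\delta^2)$;
\item[iii)] $\big|\delta^{-1}\int_A\int_AK^u+\int_AD_tH_\delta\big|\le C(\X(A)+\delta^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
For $r\le1/2$, i) and ii) follow from \eqref{eq:X}, the positivity of $K$ and the boundedness of $H_\delta$. It remains to pass from $2r/3$ to $r$.

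Let $(x,y)\in\Pi_r$ and $\bar x=(x+y)/2$. If $|\phi(x)|>2$, put $z=\bar x$. Then $\zeta$ vanishes on the three pairs $(x,y)$, $(x,z)$, $(z,y)$. If $|\phi(x)|\le2$, put $z=\bar x+\tau\nabla\phi(\bar x)$, where $\tau$ is the small solution of $2\phi(z)=\phi(x)+\phi(y)$. By the implicit function theorem, $\tau$ is smooth and vanishes to second order on $x=y$. In this case the sign in $\zeta$ is the same for the three pairs. If it is not positive, the three values of $1-\zeta$ lie in $[1,2]$. If it is positive, they are comparable to $\min(\phi(x)^2,1)$ up to $O(\delta^2)$. Thus in all cases
\[
1-\zeta(x,y)\le C\min\{1-\zeta(x,z),\,1-\zeta(z,y)\}+C\delta^2 .
\]
According to whether $z\notin A$ or $z\in A$, the pair $(x,z)$ or the pair $(z,y)$ lies in $\Pi_{2r/3}$. For each of the two formulas for $z$, the maps $y\mapsto z$ and $x\mapsto z$ have derivative $\frac12I+O(\delta)$ and are injective. A change of variables gives
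\[
|\Pi_r|\le C|\Pi_{2r/3}|,\qquad \iint_{\Pi_r}(1-\zeta)\le C\iint_{\Pi_{2r/3}}(1-\zeta)+C\delta^2|\Pi_{2r/3}| .
\]
This proves i) and ii).

For iii), transport $A$ by the flow of $u$ and differentiate both expressions in \eqref{eq:X}. The flow preserves volume and $\zeta$, so
\[
-\frac1\delta\int_A\int_AK^u-\int_AD_tH_\delta=\frac1\delta\int_A\int_{A^c}K^u(1-\zeta).
\]
Now apply ii) with $r=1$.
\end{proof}

\section{Well-posedness and incompressibility of the particle system}

The next theorem contains the properties of the bulk energy on which the convergence proof rests. Part (b) says that the particles fill some set with unit density. Part (c) says that incompressible transport changes $U$ at a rate that does not grow with $c$.

\begin{theorem}\label{thm:wp}
\begin{itemize}
\item[(a)] The particle system has a unique solution on $[0,T]$, and $U\le C\delta$ at $t=0$.
\item[(b)] For any positions of the particles there is a measurable set $A\subset\T$ such that, for all Lipschitz $F$,
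\[
\Big|\int F\dd\mu-\int_AF\dd x\Big|\le C\big(c^{-1}\sqrt U\,\|F\|_\infty+\ep\|\nabla F\|_\infty\big).
\]
\item[(c)] For any positions of the particles, $\big|\sum_i\p_{x_i}U\cdot u(t,x_i)\big|\le CU$, where the sum includes the wall particles.
\end{itemize}
\end{theorem}

Two lemmas on the stabilizing term prepare the proof.

\begin{lemma}\label{lem:osc}
For each $i$, let $V_i$ be a smooth vector field that vanishes outside $B(x_i,2\ep)$ and satisfies $|\nabla^jV_i|\le C\ep^{1-d-j}$ for $0\le j\le\gamma$. Put $F_i=\int\dv V_i\dd\mu$. Then
\[
\sum_i\frac{m_i}{\rho_i}\le C,\qquad \sum_i\frac{m_i}{\rho_i}F_i^2\le CU_2 .
\]
\end{lemma}

\begin{proof}
Partition $\T$ into equal cubes $Q$ of diameter between $\ep/4$ and $\ep/2$. If $x_i\in Q$, then $\rho_i\ge C^{-1}\mu(Q)/|Q|$. Hence $\sum_{x_i\in Q}m_i/\rho_i\le C|Q|$, which gives the first bound.

In each occupied cube choose the index for which $|F_i|$ is largest, and write $F_Q,V_Q$ for its data. It suffices to bound $M=\sum_Q|Q|F_Q^2$. The field $V=\sum_Q|Q|F_QV_Q$ satisfies $M=\int\dv V\dd\mu$. By bounded overlap, $\ep^{2j}\|\nabla^jV\|_{L^2}^2\le C\ep^2M$ for $j\le\gamma$. With $k$ ranging over $2\pi\mathbb Z^d$, we have $2U_2=\sum_k\hat J(\ep k)|\hat\mu(k)|^2$. Therefore
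\[
M^2\le2U_2\sum_{k\ne0}\frac{|k|^2|\hat V(k)|^2}{\hat J(\ep k)}
\le\frac{CU_2}{\ep^2}\sum_k(1+|\ep k|^2)^\gamma|\hat V(k)|^2\le CU_2M .\qedhere
\]
\end{proof}

The second lemma is a commutator estimate of a type familiar from mean-field limits \cite{Oel,Ser}.

\begin{lemma}\label{lem:comm}
$\big|\iint\nabla J_\ep(x-y)\cdot(u(x)-u(y))\dd\mu\dd\mu\big|\le CU_2$.
\end{lemma}

\begin{proof}
Put $j(k)=\hat J(\ep k)$. Since $k\cdot\hat u(l-k)=l\cdot\hat u(l-k)$, the integral equals
\[
\sum_{k,l\ne0}\mathrm i\,k\cdot\hat u(l-k)\,\big(j(k)-j(l)\big)\,\hat\mu(k)\overline{\hat\mu(l)} .
\]
The function $j$ is radial and $|k||\nabla j|\le Cj$, uniformly in $\ep$. Hence $j(k)/j(l)\le(1+|k-l|)^C$ for nonzero lattice points. Use the mean value theorem when $|k-l|\le|k|/2$, and use $|k|\le2|k-l|$ otherwise. This gives
\[
|k|\,|j(k)-j(l)|\le C(1+|k-l|)^C\sqrt{j(k)j(l)} .
\]
Young's convolution inequality and the rapid decay of $\hat u$ finish the proof.
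\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wp}]
(a) We have $p_i/\rho_i^2=c^2e'(\rho_i)$, and $e'$ is bounded and Lipschitz. So the right side of \eqref{eq:SPH} is locally Lipschitz and grows at most linearly in the velocities. This gives global existence and uniqueness.

At $t=0$, the functions $W_\ep*\mu$ and $J_\ep*\mu$ differ from $W_\ep*1_{\Lambda_0}$ and $J_\ep*1_{\Lambda_0}$ by at most $Ch/\ep$. The function $J_\ep*1_{\Lambda_0}$ is bounded and vanishes outside the $\ep$-neighborhood of $\p\Lambda_0$, whose mass is $O(\ep)$. Thus $U\le Cc^2(\ep+h/\ep)\le C\delta$.

(b) Let $\varphi(r)=(1-1/r)_+$, with $\varphi(0)=0$. Then
\begin{equation}\label{eq:e}
e=-\log(1-\varphi)-\varphi\ge\tfrac12\varphi^2,\qquad re'(r)^2\le\varphi(r)^2\le2e(r).
\end{equation}
Also $|\varphi(r')-\varphi(r)|\le|r'-r|/r$. Put $F_i=\ep\max_{|y-x_i|\le\ep}|\nabla\rho(y)|$. This number has the form required in Lemma \ref{lem:osc}, with $V_i=\ep W_\ep(y_i-\cdot)a_i$ for a maximum point $y_i$ and a suitable unit vector $a_i$. Hence
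\[
\int(\rho-1)_+\dd y=\sum_im_i\int W_\ep(x_i-y)\varphi(\rho(y))\dd y
\le\sum_im_i\Big(\varphi(\rho_i)+\frac{F_i}{\rho_i}\Big)\le C\sqrt{U_1+U_2}.
\]
Choose $A$ with $|A\cap Q|=\int_Q\min(\rho,1)$ for each cube $Q$ of the partition above. Passing from $\mu$ to $\rho$, then to $\min(\rho,1)$, and then to $1_A$ gives the estimate.

(c) Lemma \ref{lem:comm} treats $U_2$. For $U_1$, take $V_i(y)=W_\ep(x_i-y)(u(y)-u(x_i))$. Since $\dv u=0$, we get $F_i=\sum_jm_j\nabla W_\ep(x_{ij})\cdot(u(x_i)-u(x_j))$. By \eqref{eq:e} and Lemma \ref{lem:osc},
\[
\Big|\sum_i\p_{x_i}U_1\cdot u(x_i)\Big|=\Big|\sum_im_ie'(\rho_i)F_i\Big|\le C\sqrt{U_1U_2}.\qedhere
\]
\end{proof}

If $U\le1$, then (b) and \eqref{eq:scale} give a set $A$ with
\begin{equation}\label{eq:rep}
\Big|\int F\dd\mu-\int_AF\dd x\Big|\le C_0\delta^{d+1}\big(\|F\|_\infty+\delta\|\nabla F\|_\infty\big)
\end{equation}
for a fixed $C_0\ge1$. When \eqref{eq:rep} holds we say that $A$ \emph{represents} $\mu$. No regularity of $A$ is implied. It follows that $\mu(B(x,r\delta))\le C_r\delta^d$ for all $x$. If $\Psi(x,y)$ vanishes for $|x-y|\ge\delta$ and $|\Psi|+\delta|\nabla\Psi|\le C\delta^{-d}$, then two applications of \eqref{eq:rep} give
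\begin{equation}\label{eq:rep2}
\Big|\iint\Psi\dd\mu\dd\mu-\int_A\int_A\Psi\Big|\le C\delta^{d+1}.
\end{equation}

\section{The nonlocal stress at the free surface}

In this section $t$ is fixed. For a smooth function $s(x,z)$ that is even in $z$, define
\begin{align*}
\B_s(w)&=\frac1{2\delta^2}\iint R_\delta(x-y)\,s\Big(x,\frac{x-y}\delta\Big)(w(x)-w(y))\cdot(x-y)\dd\mu\dd\mu,\\
\Sigma(x)&=\frac12\int R(z)s(x,z)\,z\otimes z\dd z .
\end{align*}
Thus $\B_s(w)$ is a particle version of $\int\Sigma:Dw$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:CS}
|\B_s(w)|^2\le\D(w,w)\iint R_\delta\,s^2\dd\mu\dd\mu .
\end{equation}
We prove an approximate integration by parts formula on the particle cloud.

\begin{theorem}\label{thm:stress}
Suppose that $A$ represents $\mu$ and that $\Sigma n=0$ on $\p\Lambda_t$. Then, for every $w=(w_i)$,
\[
\Big|\B_s(w)+\int\dv\Sigma\cdot w\dd\mu\Big|\le C\big(\X(A)+\delta\big)^{1/2}\|w\|_* .
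\]
The constant depends on $s$ only through its $C^2$ norm on $\T\times\overline{B(0,1)}$.
\end{theorem}

Three lemmas are needed. The first is a local version of the theorem. Like Korn-type estimates in fracture mechanics \cite{ACD,CCF}, it uses one-dimensional slices, along which the symmetric gradient controls one component of the field.

\begin{lemma}\label{lem:slice}
Suppose that $\Sigma n=0$ on $\p\Lambda_t$. Let $G\subset\T$ be any smooth open set with outer normal $n_G$, and put $\mathcal T(G)=\int_{\p G}(1-\xi\cdot n_G)\dd\HH$. For every smooth vector field $w$,
\[
\Big|\int_G\dv(\Sigma w)\dd x\Big|\le C\,\mathcal T(G)^{1/2}N,\qquad N^2=\int_G\big(|w|^2+|Dw|^2\big)\dd x,
\]
where $C$ does not depend on $G$.
\end{lemma}

\begin{proof}
We have $|n_G-\xi|^2\le2(1-\xi\cdot n_G)$ and $|\Sigma\xi|^2\le C\min(\phi^2,1)\le C(1-|\xi|)$. Hence
\begin{equation}\label{eq:Sn}
|\Sigma n_G|^2\le C(1-\xi\cdot n_G)\quad\text{on }\p G .
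\end{equation}
By a fixed partition of unity, we may assume that $\Sigma$ has compact support in $B'=B(x_0,r)$ and that $|\xi-\xi(x_0)|\le1/4$ in $B=B(x_0,2r)$. Write $\xi(x_0)=|\xi(x_0)|a_0$ with $|a_0|=1$. Choose unit vectors $a_1,\dots,a_{d(d+1)/2}$ within $1/4$ of $a_0$ such that the $a_k\otimes a_k$ form a basis of the symmetric matrices. We take a rotated copy of one fixed family, so the constants are uniform. Then
\[
\Sigma=\sum_ks_k\,a_k\otimes a_k,\qquad \dv(\Sigma w)=\sum_k\p_{a_k}(s_k\,a_k\cdot w),
\]
and each term of the last sum is bounded by $C(|w|+|Dw|)$.

Call a point of $\p G\cap B$ \emph{bad} if $a_k\cdot n_G\le1/4$ for some $k$, and \emph{good} otherwise. At a bad point $\xi\cdot n_G\le3/4$. So the bad points have area at most $4\mathcal T$, where $\mathcal T=\mathcal T(G)$. A $k$-chord is a chord of $B$ oriented along $a_k$. Call it \emph{clean} if it contains no bad point.

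The $k$-chords that are not clean fill a volume at most $C\mathcal T$, because orthogonal projection does not increase area. They contribute at most $C\mathcal T^{1/2}N$ to $\int_G\p_{a_k}(s_k\,a_k\cdot w)$.

A clean chord can only leave $G$, so it meets $\p G$ at most once. Let $E_k$ be the set of points of $\p G\cap B'$ that lie on clean $k$-chords. By the area formula, the clean $k$-chords contribute exactly
\begin{equation}\label{eq:clean}
\int_{E_k}s_k\,(a_k\cdot w)(a_k\cdot n_G)\dd\HH .
\end{equation}
Each point of $E_k$ is preceded on its chord by a segment of length $r$ inside $G$. The one-dimensional trace inequality on these segments and the bound $a_k\cdot n_G>1/4$ give
\begin{equation}\label{eq:trace}
\int_{E_k}|a_k\cdot w|^2\dd\HH\le CN^2 .
\end{equation}

Put $E=\bigcap_kE_k$. We claim that $\HH(E_k\setminus E)\le C\mathcal T$. A point of $E_k\setminus E$ is a good point on an $l$-chord that is not clean, for some $l$. Almost every $l$-chord meets $\p G$ transversally in finitely many points, with entries and exits alternating. Every entry is bad. On such a chord the number of good points therefore exceeds the number of bad points by at most one. If the chord is not clean, it has at most twice as many good points as bad points. Integrating over the chords, and using $a_l\cdot n_G>1/4$ at good points, proves the claim.

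By the claim and \eqref{eq:trace}, replacing $E_k$ by $E$ in \eqref{eq:clean} costs at most $C\mathcal T^{1/2}N$. The sum over $k$ then becomes $\int_E\Sigma n_G\cdot w\dd\HH$. The $a_k$ span $\R^d$, so \eqref{eq:trace} controls all components of $w$ on $E$. The lemma follows from \eqref{eq:Sn}.
\end{proof}

We next define a smooth cutoff of the region that $A$ nearly fills. Let $\ell=20d\,\delta$. Let $\theta\in(0,1/4]$ be a constant, depending only on $d$ and $W$, which is fixed below. Choose a smooth nonincreasing function $\Theta$ equal to $1$ on $(-\infty,\theta]$ and to $0$ on $[2\theta,\infty)$. Put
\[
g=W_\ell*1_{A^c},\qquad \eta=\Theta(g).
\]
Note that $1-\eta\le g/\theta$ and $|\nabla g|+|\nabla\eta|\le C/\delta$.

\begin{lemma}\label{lem:tilt}
$\displaystyle\int\big(|\nabla\eta|+\xi\cdot\nabla\eta\big)\dd x\le C(\X(A)+\delta^2)$.
\end{lemma}

\begin{proof}
The integrand equals $|\Theta'(g)|(|\nabla g|-\xi\cdot\nabla g)$ and vanishes outside $Y=\{\theta\le g\le2\theta\}$. With $B=B(x,\ell)$, put
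\[
\beta(x)=\delta^{-2d}\int_{B\cap A}\int_{B\setminus A}(1-\zeta(y,y'))\dd y'\dd y .
\]
For $x\in Y$, both $B\cap A$ and $B\setminus A$ have volume at least $C^{-1}\delta^d$. Lemma \ref{lem:X} and Fubini's theorem give
\[
|Y|\le C\delta(1+\X(A)),\qquad \int\beta\dd x\le C\delta(\X(A)+\delta^2).
\]
It is therefore enough to prove that
\begin{equation}\label{eq:point}
\delta\,(|\nabla g|-\xi\cdot\nabla g)\le C(\beta+\delta^2)\quad\text{on }Y.
\end{equation}
The left side is bounded, so we may assume that $\beta(x)$ is below a small fixed constant.

Since $1-\zeta\ge1-|\zeta|$, we have
\begin{equation}\label{eq:height}
1-\vartheta(\phi(x))\le C(\beta(x)+\delta^2).
\end{equation}
In particular $B\subset\{|\phi|<1\}$. By continuity there is a level $\phi_*$ for which $B\cap A\cap\{\phi>\phi_*\}$ and $(B\setminus A)\cap\{\phi<\phi_*\}$ have the same volume. On their product $1-\zeta\ge1$, so this volume is at most $\sqrt\beta\,\delta^d$. Linearizing $\phi$ at $x$, we find a half-space $\{y:(y-x)\cdot n(x)>\tau\ell\}$ that differs from $A^c$ in $B$ by a set of volume at most $C(\sqrt\beta+\delta)\delta^d$. Consequently
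\[
g(x)=\int_{z_1>\tau}W+O(\sqrt\beta+\delta),\qquad
\ell\nabla g(x)=\lambda n(x)+O(\sqrt\beta+\delta),\qquad \lambda=\int_{z_1=\tau}W\dd\HH .
\]
Because $g(x)\in[\theta,2\theta]$, the first relation keeps $|\tau|$ below a constant smaller than $1$. Hence $\lambda\ge C^{-1}$. Every vector $V$ satisfies $2\lambda(|V|-n\cdot V)\le|V-\lambda n|^2$. Apply this to $V=\ell\nabla g(x)$ and use \eqref{eq:height} to obtain \eqref{eq:point}.
\end{proof}

A \emph{rigid motion} is an affine field with antisymmetric gradient. The last lemma is a Korn inequality at unit scale. Its proof is in Appendix B.

\begin{lemma}\label{lem:rigid}
There is $r_0=r_0(d)\in(0,1/8)$ with the following property. Let $Q=[-5,5]^d$, and let $\mu$ be a particle measure on $\R^d$ with $\mu(Q)\le M$ and $\mu(B(y,r_0))\ge1/M$ for all $y\in Q$. For each $w$ there is a rigid motion $r$ such that
\[
\int_Q|w-r|^2\dd\mu\le C_M\iint_{x,y\in[-6,6]^d,\ |x-y|\le1/2}|(w(x)-w(y))\cdot(x-y)|^2\dd\mu\dd\mu .
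\]
Moreover, $\sup_B|a|^2\le C_M\int_B|a|^2\dd\mu$ for all affine fields $a$ and unit balls $B\subset Q$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:stress}]
Write $\X=\X(A)$. We call a term \emph{admissible} if it is bounded by $C(\X+\delta)^{1/2}\|w\|_*$.

\emph{Step 1: a smooth reconstruction.} Take a smooth nonnegative partition of unity $\{\psi_b\}$, indexed by a grid of mesh comparable to $\delta$, with $\psi_b$ supported in $B(b,\delta)$ and $|\nabla^j\psi_b|\le C\delta^{-j}$. Let $r_b$ be a best approximation of $w$ by rigid motions in $L^2(B(b,\delta),\mu)$, and put $\tilde w=\sum_b\psi_br_b$.

Call $b$ \emph{active} if $B(b,2\delta)$ meets $\{\eta>0\}$. Let $\delta^dN_b^2$ be the part of $\|w\|_*^2$ that comes from particles and pairs in $B(b,2\ell)$, and put
\[
\omega_b=\delta+\delta^{-d}|B(b,2\ell)\setminus A| .
\]
Bounded overlap gives $\sum_b\delta^dN_b^2\le C\|w\|_*^2$. For active $b$ we have $|B(b,2\ell)\cap A|\ge C^{-1}\delta^d$, and so
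\[
\omega_b^2\le C\delta^2+C\delta^{-2d}|B(b,2\ell)\cap A|\,|B(b,2\ell)\setminus A| .
\]
By Lemma \ref{lem:X} i), $\sum_{b\text{ active}}\delta^d\omega_b^2\le C\delta(1+\X)$. Hence
\begin{equation}\label{eq:adm}
\sum_{b\text{ active}}\delta^d\omega_bN_b\quad\text{is admissible.}
\end{equation}
On $B(b,3\delta)$ we have $1-\eta\le C\omega_b$. For $F$ supported in this ball, \eqref{eq:rep} gives
\begin{equation}\label{eq:quad}
\Big|\int F\dd\mu-\int F\dd x\Big|\le C\delta^d\omega_b\big(\|F\|_\infty+\delta\|\nabla F\|_\infty\big).
\end{equation}

Let $b$ be active. Then $g(x)<2\theta$ at some $x\in B(b,2\delta)$. The cube $b+[-6\delta,6\delta]^d$ lies in $B(x,\ell/2)$, so its intersection with $A^c$ has volume at most $C(d,W)\theta\delta^d$. Fix $\theta$ small enough. Testing \eqref{eq:rep} with bump functions then gives $\mu(B(y,r_0\delta))\ge C^{-1}\delta^d$ for all $y\in b+[-5\delta,5\delta]^d$. After rescaling, Lemma \ref{lem:rigid} provides a rigid motion $r$ with
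\[
\int_{B(b,5\delta)}|w-r|^2\dd\mu\le C\delta^{d+2}N_b^2 .
\]
If the support of $\psi_{b'}$ meets $B(b,3\delta)$, then $B(b',\delta)\subset B(b,5\delta)$. Since $r_{b'}$ is an orthogonal projection of $w$, the last assertion of Lemma \ref{lem:rigid} gives $|r_{b'}-r|\le C\delta N_b$ and $|r_{b'}|\le CN_b$ on $B(b',\delta)$. Therefore, on $B(b,3\delta)$,
\begin{equation}\label{eq:rec}
|\tilde w-r|+\delta|\nabla(\tilde w-r)|\le C\delta N_b,\qquad |D\tilde w|+|\tilde w|+\delta|\nabla\tilde w|\le CN_b,
\end{equation}
and
\begin{equation}\label{eq:rec2}
\int_{B(b,3\delta)}|w-\tilde w|\dd\mu\le C\delta^{d+1}N_b .
\end{equation}

\emph{Step 2: inserting the cutoff.} By \eqref{eq:rep} and Lemma \ref{lem:X} i),
\[
\int(1-\eta)\dd\mu\le\theta^{-1}\int g\dd\mu\le C\delta(1+\X).
\]
In view of \eqref{eq:CS} and the bound $R_\delta*\mu\le C$, it suffices to estimate
\[
\mathcal L(w)=\B_{\eta s}(w)+\int\eta\dv\Sigma\cdot w\dd\mu .
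\]

\emph{Step 3: replacing $w$ by $\tilde w$.} Write $z=(x-y)/\delta$. Exchanging $x$ and $y$ shows that $\B_{\eta s}(w)=\int F\cdot w\dd\mu$, where
\[
F(x)=\frac1{2\delta^2}\int R_\delta(x-y)\big[\eta(x)s(x,z)+\eta(y)s(y,z)\big](x-y)\dd\mu(y).
\]
If $b$ is not active, then $F=0$ on $B(b,\delta)$. If $b$ is active and $x\in B(b,\delta)$, the bracket equals $2s(x,z)+O(\omega_b)$. The Lebesgue integral of the leading term vanishes by oddness, so \eqref{eq:quad} gives $|F(x)|\le C\omega_b/\delta$. Also $|\eta\dv\Sigma|\le C\le C\omega_b/\delta$. By \eqref{eq:rec2} and \eqref{eq:adm}, $\mathcal L(w-\tilde w)$ is admissible.

\emph{Step 4: replacing sums by integrals.} Insert $1=\sum_b\psi_b(x)$ into $\mathcal L(\tilde w)$. Only active $b$ contribute. A rigid motion drops out of $(\tilde w(x)-\tilde w(y))\cdot(x-y)$. So by \eqref{eq:rec}, the $b$th piece $\Psi_b(x,y)$ of the integrand of $\B_{\eta s}(\tilde w)$ satisfies
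\[
|\Psi_b|+\delta|\nabla\Psi_b|\le C\delta^{-d}N_b .
\]
Applying \eqref{eq:quad} in each variable replaces $\mu$ by Lebesgue measure at a cost $C\delta^d\omega_bN_b$. The same holds for the second term of $\mathcal L(\tilde w)$. The total error is admissible.

With Lebesgue measure in place of $\mu$, the fundamental theorem of calculus and a translation turn $\B_{\eta s}(\tilde w)$ into
\[
\frac12\int_0^1\!\!\iint R(z)\,(\eta s)(x+\tau\delta z,z)\,\big(D\tilde w(x)z\cdot z\big)\dd z\dd x\dd\tau .
\]
For $x\in B(b,\delta)$, the difference $(\eta s)(x+\tau\delta z,z)-(\eta s)(x,z)$ is $O(\omega_b)$ if $b$ is active and zero otherwise. Thus, up to admissible terms, $\mathcal L(\tilde w)$ equals
\[
\int\eta\,\big(\Sigma:D\tilde w+\dv\Sigma\cdot\tilde w\big)\dd x=\int_0^1\!\!\int_{\{\eta>\tau\}}\dv(\Sigma\tilde w)\dd x\dd\tau .
\]

\emph{Step 5: conclusion.} By Sard's theorem, $\{\eta>\tau\}$ is smooth for almost every $\tau$. The coarea formula and Lemma \ref{lem:tilt} give
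\[
\int_0^1\mathcal T(\{\eta>\tau\})\dd\tau=\int\big(|\nabla\eta|+\xi\cdot\nabla\eta\big)\dd x\le C(\X+\delta^2).
\]
By \eqref{eq:rec}, $\int_{\{\eta>0\}}(|\tilde w|^2+|D\tilde w|^2)\le C\|w\|_*^2$. Lemma \ref{lem:slice} and the Cauchy--Schwarz inequality in $\tau$ show that the remaining integral is admissible.
\end{proof}

\section{Vanishing nonlocality}

We now compare the particles with the smooth flow. Put $w_i=v_i-u(t,x_i)$ for fluid particles and $w_i=0$ for wall particles. Let
\[
Z(t)=\sum_{i\text{ fluid}}m_i\,|x_i(t)-X_t(x_i^0)|^2
\]
be the squared error in the trajectories.

\begin{theorem}\label{thm:main}
Let Assumptions \ref{as:flow}--\ref{as:par} hold. There are $C,\delta_0>0$, depending only on the kernels and the data of Assumption \ref{as:flow}, such that for $\delta\le\delta_0$
\begin{equation}\label{eq:main1}
\sup_{0\le t\le T}\big(\|w\|^2+Z\big)+\int_0^T\D(w,w)\dd t\le C\delta .
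\end{equation}
Moreover, for all $t\in[0,T]$,
\begin{equation}\label{eq:main2}
\big\|k_0^{-1}K_\delta*\mu-1_{\Lambda_t}\big\|_{L^1(\T)}+\big|P(\mu)-\HH(\p\Lambda_t)\big|\le C\sqrt\delta .
\end{equation}
\end{theorem}

\begin{proof}
Let $[0,t_*]$ be the largest initial subinterval of $[0,T]$ on which $U\le1$. By Theorem \ref{thm:wp}(a), $t_*>0$. At each $t\le t_*$, choose a set $A$ that represents $\mu$, and write $\X=\X(A)$. This set is used only at fixed times, so its dependence on $t$ plays no role.

\emph{Step 1: the modulated energy.} Define
\[
q=\sigma H_\delta-\phi,\qquad \varpi=p-\sigma H_0+\phi,\qquad \lambda=1-k_0^{-1}K_\delta*\mu,
\]
and
\[
\G=U+\sigma P(\mu)-\int q\dd\mu-\int_{\Lambda_t}\phi\dd x+\int\varpi\lambda\dd\mu,\qquad
\E=\tfrac12\|w\|^2+\tfrac12Z+\G .
\]
The integral $\int_{\Lambda_t}\phi$ is constant in time. The last term of $\G$ is small, but its derivative will supply the pressure part of the nonlocal stress.

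By \eqref{eq:rep}, $\lambda=k_0^{-1}K_\delta*1_{A^c}+O(\delta)$ uniformly. With Lemma \ref{lem:X} i), this gives
\begin{equation}\label{eq:lam}
|\lambda|\le C,\qquad \int|\lambda|\dd\mu\le C\delta(1+\X).
\end{equation}
From \eqref{eq:X}, \eqref{eq:rep}, \eqref{eq:rep2} and \eqref{eq:lam} we obtain
\begin{equation}\label{eq:G}
\G=U+\sigma\X+\int_{A\triangle\Lambda_t}|\phi|\dd x+O\big(\delta(1+\X)\big).
\end{equation}
So for a fixed $C_1$ and small $\delta$, the quantity $\Y=\E+C_1\delta$ satisfies
\begin{equation}\label{eq:coer}
\|w\|^2+Z+U+\X+\int_{A\triangle\Lambda_t}|\phi|\dd x+\delta\le C\Y .
\end{equation}
At $t=0$ the set $\Lambda_0$ represents $\mu$. Hence $\Y(0)\le C\delta$ by \eqref{eq:XL}, \eqref{eq:G} and Theorem \ref{thm:wp}(a).

\emph{Step 2: its derivative.} Put
\[
s_1(x,z)=\nu\,Du(x)z\cdot z,\qquad s_2(x)=-\frac{2\alpha}{k_0}\varpi(x),\qquad s=s_1+s_2 .
\]
By \eqref{eq:mom}, the tensor associated with $s$ is
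\[
\Sigma=2\nu Du-\varpi I=S+(\sigma H_0-\phi)I .
\]
The stress condition and Lemma \ref{lem:H} give $\Sigma n=0$ on $\p\Lambda_t$. They also give $\dv S+\nabla q=\dv\Sigma+O(\delta)$.

For a fluid particle, $\dot w_i=\dot v_i-D_tu(x_i)-(w_i\cdot\nabla)u(x_i)$. The smooth field $D_tu-\dv S-f$ vanishes at $X_t(x_i^0)$. Therefore \eqref{eq:weak} yields
\begin{equation}\label{eq:kin}
\frac{\mathrm d}{\mathrm dt}\frac{\|w\|^2+Z}2=-\sum_i\p_{x_i}(U+\sigma P)\cdot w_i-\nu\D(v,w)-\int\dv S\cdot w\dd\mu+O(\|w\|^2+Z).
\end{equation}

Regard $\G$ as a function of $t$ and of all the positions. Since $\nabla K_\delta(x)=-\alpha\delta^{-2}R_\delta(x)x$,
\begin{equation}\label{eq:Gw}
\sum_i\p_{x_i}\G\cdot w_i=\sum_i\p_{x_i}(U+\sigma P)\cdot w_i-\int\nabla q\cdot w\dd\mu+\int\lambda\nabla\varpi\cdot w\dd\mu-\B_{s_2}(w).
\end{equation}
The third term on the right is $O(\Y)$ by \eqref{eq:lam}.

Let $u^\V_i=u(x_i)$ for wall particles and $u_i^\V=0$ for fluid particles. Then $v_i=u(x_i)+w_i-u_i^\V$ for all $i$. Taylor's formula and \eqref{eq:CS} give
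\[
\nu\D(u,w)=\B_{s_1}(w)+O(\delta\|w\|_*).
\]
We add \eqref{eq:kin} to the chain rule for $\G$ and use \eqref{eq:Gw}. The result is
\begin{equation}\label{eq:dE}
\frac{\mathrm d\Y}{\mathrm dt}+\nu\D(w,w)=I_1+I_2+I_3+I_4+O(\Y+\delta\|w\|_*),
\end{equation}
where
\begin{align*}
I_1&=-\B_s(w)-\int\dv\Sigma\cdot w\dd\mu,& I_2&=\p_t\G+\sum_i\p_{x_i}\G\cdot u(x_i),\\
I_3&=\nu\D(u^\V,w),& I_4&=-\sum_i\p_{x_i}\G\cdot u_i^\V .
\end{align*}

\emph{Step 3: stress and transport.} Theorem \ref{thm:stress} gives $|I_1|\le C\Y^{1/2}\|w\|_*$. Since $D_t\phi=0$,
\begin{align*}
I_2={}&\sum_i\p_{x_i}U\cdot u(x_i)-\sigma\Big(\frac1\delta\iint K^u\dd\mu\dd\mu+\int D_tH_\delta\dd\mu\Big)\\
&+\int\lambda D_t\varpi\dd\mu-\frac1{k_0}\iint\varpi(x)K^u(x,y)\dd\mu\dd\mu .
\end{align*}
The first term is $O(U)$ by Theorem \ref{thm:wp}(c). The second is $O(\X+\delta^2)$ by \eqref{eq:rep}, \eqref{eq:rep2} and Lemma \ref{lem:X} iii). The third is controlled by \eqref{eq:lam}. In the fourth we use \eqref{eq:rep2} and $\int K^u\dd y=0$ to replace the double integral by $-\int_A\int_{A^c}\varpi K^u$. This is $O(\delta(1+\X))$ by Lemma \ref{lem:X} i). Hence $|I_2|\le C\Y$.

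\emph{Step 4: the wall.} Only pairs of one fluid and one wall particle contribute to $I_3$. Thus
\[
|I_3|^2\le C\,\D(w,w)\,\delta^{-2}\iint R_\delta(x-y)|u(y)|^2\dd\mu_f(x)\dd\mu_w(y).
\]
The wall particles within distance $\delta$ of $\p\V$ have mass $O(\delta)$, and $|u|\le C\delta$ there. They contribute $O(\delta^3)$ to the double integral. Let $\mu_w'$ be the measure of the other wall particles, and put $F=R_\delta*\mu_w'$. This function is nonnegative and supported in $\V$, and $\|F\|_\infty+\delta\|\nabla F\|_\infty\le C$. So
\[
\int F\dd\mu_f=\int F\dd\mu-\int F\dd\mu_w\le\int_AF-\int_\V F+C\delta^{d+1}\le C\delta^3 .
\]
Therefore $|I_3|\le C\sqrt\delta\,\|w\|_*$.

For $I_4$, note that $\p_{x_i}\G=m_i\nabla\Phi(x_i)$, where
\[
\Phi=c^2\big(e(\rho)+W_\ep*(e'(\rho)\mu)+J_\ep*\mu\big)-\frac{2\sigma}\delta K_\delta*\mu-q+\varpi\lambda-\frac1{k_0}K_\delta*(\varpi\mu).
\]
Since $W$ is smooth, nonnegative and compactly supported, $|\nabla W|^2\le CW$. Hence $|\nabla\rho(x)|^2\le C\rho(x)\ep^{-d-2}\mu(B(x,\ep))$. We also have $|e'(r)|+r|e''(r)|\le C$. It follows that $\Phi\in C^{1,1}$ and that, almost everywhere,
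\[
|\nabla\Phi(x)|+|\nabla^2\Phi(x)|\le Cc^2\ep^{-2}\big(1+\ep^{-d}\mu(B(x,\ep))\big).
\]
Now $-I_4=\int\nabla\Phi\cdot u\dd\mu_w$ is a quadrature of $\int_\V\nabla\Phi\cdot u\dd x$ on cells of diameter at most $h$. That integral vanishes, because $\dv u=0$ and $u=0$ on $\p\V$. By \eqref{eq:scale},
\[
|I_4|\le Chc^2\ep^{-2}\int_\T\big(1+\ep^{-d}\mu(B(x,2\ep))\big)\dd x\le Chc^2\ep^{-2}\le C\delta .
\]

\emph{Step 5: conclusion.} Insert these bounds in \eqref{eq:dE} and use Young's inequality:
\[
\frac{\mathrm d\Y}{\mathrm dt}+\frac\nu2\D(w,w)\le C\Y\quad\text{on }[0,t_*].
\]
Gronwall's lemma gives $\Y\le C\delta$, with $C$ independent of $t_*$. Then $U\le C\delta<1$ by \eqref{eq:coer}, so $t_*=T$. This proves \eqref{eq:main1}.

Splitting at $|\phi|=\sqrt\delta$ in \eqref{eq:coer} gives $|A\triangle\Lambda_t|\le C\sqrt\delta$. Together with $\|K_\delta*\mu-K_\delta*1_A\|_\infty\le C\delta$, this bounds the first term of \eqref{eq:main2}. Finally, \eqref{eq:rep2}, \eqref{eq:X} and \eqref{eq:XL} give
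\[
P(\mu)=\int_AH_\delta+O(\delta)=\int_{\Lambda_t}H_\delta+O(\sqrt\delta)=\HH(\p\Lambda_t)+O(\sqrt\delta).\qedhere
\]
\end{proof}

\section{Discussion and Conclusion}

We have derived the free-surface Navier--Stokes equations from a finite deterministic particle system. Incompressibility, the no-slip condition and the balance of viscous stress with surface tension all appear in the limit. The rate $\sqrt\delta$ is the one obtained in \cite{DS} for the steady linear problem on a fixed domain. No regularity of the particle arrangement is assumed at positive times. The bulk energy controls the arrangement at scale $\ep$, and the excess of cohesion energy controls holes and spray at scale $\delta$.

The theorem has several limits. The proof uses the stabilizing potential $J$, and it does not cover the scheme without that term. The relations \eqref{eq:scale} are algebraic, but they separate the scales much more than practical computations do, and we do not claim that they or the rate are optimal. Time is not discretized, and no estimate is given for the particle pressure. The constants degenerate as $\nu$ or $\sigma$ tends to zero. Moving contact lines and times after a change of topology are excluded by Assumption \ref{as:flow}.

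\appendix

\section{The nonlocal curvature}

\begin{proof}[Proof of Lemma \ref{lem:H}]
For $\delta$ in a neighborhood of $0$, put $\psi(z)=\int_0^1\nabla\phi(x+\tau\delta z)\cdot z\dd\tau$ and
\[
M(\delta,t,x)=\int K(z)\,\vartheta\Big(\frac{\phi(x)+\phi(x+\delta z)}2\Big)\sgn\psi(z)\dd z .
\]
For $\delta>0$ we have $M=\delta H_\delta$. The function $M$ vanishes where $|\phi(x)|>3/2$.

Near a point $(t_0,x_0)$ with $|\phi|<2$, the gradient $\nabla_z\psi=\nabla\phi(x+\delta z)$ is close to a fixed nonzero vector for $|z|<2$. We can therefore use $\psi$ as a coordinate in place of $z\cdot n(t_0,x_0)$. After this change of variables, the sign does not depend on $(\delta,t,x)$, and the rest of the integrand is smooth with compact support. So $M$ is smooth. By oddness $M=0$ at $\delta=0$, and hence $M/\delta$ is smooth as well.

Let $\phi(x)=0$. We have $\vartheta(0)=1$, $\vartheta'(0)=0$, and $\p_\delta\psi=\frac12\nabla^2\phi\,z\cdot z$ at $\delta=0$. Thus
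\[
H_0(x)=\int_{z\cdot n=0}K(z)\frac{\nabla^2\phi\,z\cdot z}{|\nabla\phi|}\dd\HH=\kappa\int_{z_1=0}Kz_2^2\dd\HH .
\]
Since $z_2\p_1K=z_1\p_2K$, the last integral equals
\[
-\int_{z_1>0}z_2^2\,\p_1K\dd z=-\int_{z_1>0}z_1z_2\,\p_2K\dd z=\int_{z_1>0}z_1K\dd z=1 .\qedhere
\]
\end{proof}

\section{A rigidity estimate on the particles}

\begin{proof}[Proof of Lemma \ref{lem:rigid}]
Divide $Q$ into equal cubes of diameter at most $1/4$, and let $y_k^0$ be their vertices. Write $k\sim l$ if two distinct vertices belong to a common cube. For points $y_k\in B(y_k^0,r_0)$, consider the linear map
\[
(V_k)\longmapsto\big((V_k-V_l)\cdot(y_k-y_l)\big)_{k\sim l}.
\]
Its kernel contains the restrictions of rigid motions, a space of dimension $d(d+1)/2$.

When $y_k=y_k^0$, the kernel contains nothing else. Indeed, on one cube a kernel element agrees with a rigid motion at a vertex and its $d$ neighbors, and the relations with these $d+1$ points determine it at the other vertices. The rigid motions of two adjacent cubes agree on a face, so they coincide. By continuity of singular values, if $r_0$ is small, then for all choices of the $y_k$ and $V_k$ there is a rigid motion $r$ with
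\begin{equation}\label{eq:frame}
\sum_k|V_k-r(y_k)|^2\le C\sum_{k\sim l}|(V_k-V_l)\cdot(y_k-y_l)|^2 .
\end{equation}

Choose the $y_k$ to be particles and put $V_k=w(y_k)$. Let $x$ be a particle in one of the cubes, and let $k$ run over the vertices of that cube. The differences of the vectors $x-y_k$ include small perturbations of the edges. So these vectors span $\R^d$ with uniform bounds, and
\begin{align*}
|w(x)-r(x)|^2&\le C\sum_k|(w(x)-r(x))\cdot(x-y_k)|^2\\
&\le C\sum_k\Big(|(w(x)-w(y_k))\cdot(x-y_k)|^2+|w(y_k)-r(y_k)|^2\Big).
\end{align*}
All pairs that occur here and in \eqref{eq:frame} lie in $[-6,6]^d$ and have distance at most $1/2$. Integrate in $x$, apply \eqref{eq:frame}, and bound the left side below by the infimum over rigid motions. Then average over independent choices of the $y_k$, each distributed according to the normalized restriction of $\mu$ to $B(y_k^0,r_0)$. These distributions are at most $M\mu$, which gives the first assertion.

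For the second, let $y$ be the center of $B$. Consider the balls of radius $r_0$ about $y$ and about the $d$ points at distance $1/2$ from $y$ in the positive coordinate directions. Each contains a point at which $|a|^2\le M\int_B|a|^2\dd\mu$. For small $r_0$ these points form a uniformly nondegenerate simplex, and the bound follows.
\end{proof}

\end{document}
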